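\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf\Large Shallow Minors, Stack Layouts\\ and Gap-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product structure theorem for planar graphs extends to many beyond planar classes, but Hickingbotham and Wood showed that it fails for $k$-gap planar graphs. This paper describes the global structure that these graphs do have. We prove that every $k$-gap planar graph has a $3$-stack subdivision with $O(k)$ division vertices per edge. It follows that $k$-gap planar graphs have bounded twin-width. Subdividing is necessary: for some constant $k$, there are $k$-gap planar graphs with bounded degree and unbounded stack-number. We also answer a question of Hickingbotham and Wood by showing that $1$-gap planar graphs have unbounded local treewidth. More precisely, for fixed $k$, the maximum treewidth of an $n$-vertex $k$-gap planar graph of radius $1$ is $\Theta(\log n)$, and it is polylogarithmic for every fixed radius. As a consequence, a class in which every subgraph has linear crossing number need not be $k$-gap planar for any $k$.
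\end{abstract}

\section{\large Introduction}

One way to understand a class of graphs is to assemble its members from graphs that are already understood. For planar graphs, two ingredients suffice: a path and a graph of bounded treewidth. Here $H$ is \defn{contained} in $G$ if $G$ has a subgraph isomorphic to $H$.

\begin{thm}[\cite{DJMMUW}]\label{PST}
For every planar graph $G$ there is a graph $H$ of treewidth at most $8$ and a path $P$ such that $G$ is contained in $H\boxtimes P$.
\end{thm}

Analogues of Theorem~\ref{PST} hold for $k$-planar graphs \cite{DMW,DHSW}. Using shallow minors, Hickingbotham and Wood \cite{HW} obtained them for fan-planar graphs, $k$-fan-bundle planar graphs and several other beyond planar classes. Most of the other classes that they examined are somewhere dense, so no such theorem could hold. One class fell on neither side. A graph is \emph{$k$-gap planar} if it can be drawn so that each crossing is charged to one of its two edges, and no edge is charged more than $k$ times \cite{Bae}. These graphs have been used to model road networks \cite{EG}, and they are as sparse as planar graphs in the sense that they have linear expansion \cite{Wood}. Yet $1$-gap planar graphs can have treewidth exponential in their radius, which rules out product structure \cite{HW}. This leaves the question of which global properties of planar graphs survive.

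Our first contribution is a structure theorem that does hold. We show that every $k$-gap planar graph is a $(3k+1)$-shallow topological minor of a graph with stack-number at most $3$ (Theorem~\ref{Structure}). Hence $k$-gap planar graphs have bounded twin-width (Section~\ref{SecTww}). The same proof bounds the twin-width of $K_{t,t}$-free intersection graphs of curves that pairwise cross a bounded number of times (Section~\ref{SecString}). Bonnet et al.~\cite{TwwVIII} proved this for line segments.

We then turn to local treewidth. Hickingbotham and Wood \cite{HW} asked whether the treewidth of a $k$-gap planar graph is bounded by any function of $k$ and its radius. It is not, even for $k=1$ and radius $1$ (Theorem~\ref{LocalLower}). However, it only just fails to be bounded. We prove in Theorem~\ref{LocalUpper} that every $n$-vertex $k$-gap planar graph $G$ with radius $r$ satisfies
\[
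\tw(G)=O(k^{3/2}\log n)\ \text{ if } r=1,\qquad\text{and}\qquad \tw(G)\leq (k\log n)^{O(2^r)}\ \text{ in general.}
\]
The first bound is tight for fixed $k$. It also separates two natural ways of saying that a graph has few crossings. Every subgraph of a $k$-gap planar graph has linear crossing number, a property studied by Ossona de Mendez, Oum and Wood \cite{OOW}. We show that the converse is false (Section~\ref{SecCrossing}).

Finally, we show that the structure theorem cannot be strengthened by removing the subdivision. Planar graphs have stack-number at most $4$ \cite{Yannakakis}, $1$-planar graphs have stack-number at most $10$ \cite{BBKR,Brandenburg}, and Dujmovi\'c and Frati \cite{DF} proved an $O(\log n)$ bound for $k$-planar graphs. In contrast, for some absolute constant $k$, there are $k$-gap planar graphs with bounded degree and unbounded stack-number (Theorem~\ref{StackLower}). The reason is that a grid in hyperbolic $3$-space is gap planar. The graph products of unbounded stack-number in \cite{DEHMW,EHMNSW} do not have linear crossing number, so they could not be used here. We close by answering the questions in \cite{HW} about $1$-fan-bundle planar graphs (Section~\ref{SecFan}).

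These results fall short of a complete substitute for product structure. In particular, we do not determine whether gap planar graphs have bounded queue-number, and we do not show that the exponent in Theorem~\ref{LocalUpper} is tight for $r\geq2$.

\section{\large Preliminaries}

\subsection{\normalsize Notation}

Graphs are finite and simple, except that a planarisation may have parallel edges. For integers $a\leq b$, write $[a,b]:=\{a,\dots,b\}$. Logarithms are binary, and $k\geq1$ is an integer throughout. A vertex is \defn{dominant} if it is adjacent to every other vertex. The \defn{strong product} $G\boxtimes H$ has vertex set $V(G)\times V(H)$, with distinct vertices adjacent whenever they are equal or adjacent in each coordinate.

\subsection{\normalsize Treewidth}

A \defn{tree-decomposition} of $G$ assigns a set of vertices of $G$, called a \defn{bag}, to each node of a tree, so that the ends of each edge share a bag and the bags containing any given vertex form a non-empty subtree. The \defn{treewidth} $\tw(G)$ is the least $w$ for which this can be done with bags of size at most $w+1$. Treewidth does not increase under taking minors, the $h\times h$ grid has treewidth $h$ for $h\geq2$, and $\tw(G\boxtimes K_2)\leq 2\tw(G)+1$. A planar graph of radius $D$ has treewidth at most $3D+1$ \cite{RS}. A class has \defn{bounded local treewidth} if, for each $r$, the balls of radius $r$ in its graphs induce subgraphs of bounded treewidth.

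\subsection{\normalsize Beyond Planar Graphs}

In an \defn{embedded graph}, vertices are distinct points of the plane, and edges are simple arcs with no vertex in their interior. A \defn{crossing} is a common interior point of two edges. As usual, there are finitely many crossings and each lies on exactly two edges. An embedded graph is:
\begin{itemize}
\item \defn{$k$-planar} if no edge has more than $k$ crossings;
\item \defn{min-$k$-planar} if each crossing lies on an edge with at most $k$ crossings \cite{Binucci}; and
\item \defn{$k$-gap planar} if each crossing can be charged to one of its two edges so that each edge receives at most $k$ charges.
\end{itemize}
Each condition implies the next. An abstract graph has one of these properties if some embedding of it does.

Any $m$ edges of a $k$-gap planar embedded graph have at most $km$ crossings among them. The Crossing Lemma \cite{ACNS} says that a graph with $n$ vertices and $m\geq4n$ edges has at least $m^3/(64n^2)$ crossings in every embedding. So an $n$-vertex $k$-gap planar graph has at most $8\sqrt{k}\,n$ edges.

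The \defn{planarisation} $G^\times$ of an embedded graph $G$ is the plane graph obtained by placing a \defn{dummy vertex} at each crossing. Giving each of the two edges through a dummy vertex its own copy of that vertex shows that $G$ is a minor of $G^\times\boxtimes K_2$. This gives the following standard fact.

\begin{lem}\label{Planarise}
If $G^\times$ has radius at most $D$, then $\tw(G)\leq 6D+3$.
\end{lem}

\subsection{\normalsize Shallow Minors, Stack Layouts and Twin-Width}

A graph $H$ is an \defn{$r$-shallow minor} of $G$ if it is contained in a graph obtained from $G$ by contracting disjoint subgraphs of radius at most $r$. An \defn{$s$-subdivision} of $H$ replaces each edge by a path with at most $s$ internal vertices, called \defn{division vertices}. If $G$ contains a $2r$-subdivision of $H$, then $H$ is an \defn{$r$-shallow topological minor} of $G$.

Given a linear order of the vertices, edges $ab$ and $cd$ \defn{interlace} if $a<c<b<d$ after suitably naming their ends. (We reserve the word `cross' for embedded graphs.) A \defn{stack} is a set of edges, no two of which interlace. The \defn{stack-number} $\sn(G)$ is the least $s$ such that $E(G)$ is the union of $s$ stacks with respect to some order.

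A graph has \defn{twin-width} at most $d$ if its partition into singletons can be reduced to one part, by merging two parts at a time, so that at all times each part is complete or anticomplete to all but at most $d$ other parts. We need only the following two results.

\begin{thm}[\cite{TwwII}]\label{TwwStack}
Every class of bounded stack-number has bounded twin-width.
\end{thm}

\begin{thm}[\cite{TwwI}]\label{TwwFO}
Let $\mathcal G$ be a class of bounded twin-width, and let $\varphi(x,y)$ be a first-order formula about vertex-coloured graphs. Consider all graphs obtained by colouring a graph in $\mathcal G$, choosing a set of its vertices, and joining the pairs in this set that satisfy $\varphi$. These graphs have bounded twin-width.
\end{thm}

\section{\large Shallow Minors and Gap-Planar Graphs}

This section proves the structure theorem and derives its consequences for twin-width.

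\subsection{\normalsize Key Tool}

\begin{thm}\label{Structure}
Every $k$-gap planar graph is a $(3k+1)$-shallow topological minor of a graph with stack-number at most $3$.
\end{thm}

Planarising does not prove this, since one edge may have arbitrarily many crossings. Instead, we cut each edge only near the crossings that are charged to it. The same idea of cutting at a bounded number of crossings is used for segments in \cite{TwwVIII}. Theorem~\ref{Structure} follows from the next lemma, which also records the crossings.

\begin{lem}\label{Key}
Let $G$ be a $k$-gap planar embedded graph. Then there is a graph $G^+$ with $\sn(G^+)\leq3$ that consists of a $(6k+2)$-subdivision of $G$ and, for each crossing of two edges $e$ and $f$, one further edge joining a division vertex of $e$ to a division vertex of $f$.
\end{lem}

\begin{proof}
Layouts can be concatenated, so we may assume that the drawing is a connected subset of the plane.

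For each crossing, choose a short arc around it in the edge to which it is charged. Choose these arcs to be pairwise disjoint and to contain no vertex and no other crossing. Cut each of them into three arcs with the crossing inside the middle one. Call the middle arc a \defn{tunnel} and the other two \defn{links}. What remains of each edge is a union of at most $k+1$ arcs. In the interior of each of these, choose a short arc without crossings, and call it a link too. The remaining arcs are \defn{strands}.

Let $G'$ be the subdivision of $G$ whose division vertices are the ends of the links. Each edge of $G$ has at most $3k+1$ links, so $G'$ is a $(6k+2)$-subdivision. Its edges are the links, tunnels and strands. Each division vertex is an end of one link and of one tunnel or strand. Each tunnel crosses exactly one strand, once, and there are no other crossings. Each strand has a division vertex as an end; choose one and call it the \defn{head} of the strand. Obtain $G^+$ from $G'$ by adding, for each crossing, an edge from one end of its tunnel to the head of its strand.

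The strands form disjoint stars, and each tunnel is attached to them at a single point. So the strands and tunnels form a forest in the planarisation of $G'$, in which every division vertex is a leaf. Add links to this forest to obtain a spanning tree $W$ of the planarisation. Root $W$ at a vertex of $G$. Walk around $W$ in the plane starting at the root, and order the vertices by their first visit. This is a depth-first order, so the descendants of any vertex (including itself) form an interval.

\textbf{Claim:} If $P$ and $Q$ are disjoint paths in $W$, then the ends of $P$ and the ends of $Q$ do not interlace.

Let $p$ and $q$ be the vertices of $P$ and $Q$ nearest to the root. By symmetry, assume that $p$ is not a descendant of $q$. Since $P$ is connected and avoids $q$, no vertex of $P$ is a descendant of $q$. So the descendants of $q$ form an interval that contains $Q$ and avoids $P$. This proves the claim.

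We now assign the edges of $G^+$ to three stacks.

The first stack consists of the strands and the added edges. Associate each added edge with the strand used to define it, and each strand with itself. Two edges associated with the same strand share its head, and so do not interlace. If an edge is associated with a strand $S$, then the path in $W$ between its ends lies in the union of $S$ and the tunnels crossing $S$. For distinct strands, these unions are disjoint or meet only in a vertex $v$ of $G$. In the latter case, the only such paths containing $v$ are the two strands themselves, which share an end. So any two edges in the first stack share an end or satisfy the claim.

The second stack consists of the tunnels. These are disjoint paths in $W$, so the claim applies.

The third stack consists of the links. If a link is in $W$, then its ends have degree $2$ in $W$ and neither is the root. So they are consecutive in the order, and the link interlaces with no edge. The other links are disjoint arcs that join leaves of $W$ and otherwise avoid $W$. The complement in the sphere of a thin neighbourhood of $W$ is a disc, and the leaves of $W$ appear around this disc in the chosen order. Hence no two of these links interlace.
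\end{proof}

\subsection{\normalsize Twin-Width}\label{SecTww}

\begin{cor}
For every $k$, the class of $k$-gap planar graphs has bounded twin-width.
\end{cor}

\begin{proof}
Let $G$ be $k$-gap planar. By Theorem~\ref{Structure}, some $(6k+2)$-subdivision $G'$ of $G$ has stack-number at most $3$. Colour the vertices of $G$ red and the division vertices blue. Distinct red vertices are adjacent in $G$ if and only if $G'$ has a path between them of length at most $6k+3$ whose internal vertices are blue. This is a first-order condition, so Theorems~\ref{TwwStack} and~\ref{TwwFO} apply.
\end{proof}

We leave the following problem open: do $k$-gap planar graphs have bounded queue-number?

\subsection{\normalsize String Graphs}\label{SecString}

A \defn{string graph} is the intersection graph of a finite set of arcs in the plane. We take the arcs to be in general position, so that they are the edges of an embedded matching. Fox and Pach \cite{FP} proved that for each $t$ there is a constant $c_t$ such that every $n$-vertex string graph not containing $K_{t,t}$ has at most $c_tn$ edges.

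\begin{thm}
For all $t$ and $m$ there is an integer $r$ with the following property. Let $S$ be the intersection graph of a set of arcs, any two of which cross at most $m$ times. If $S$ does not contain $K_{t,t}$, then $S$ is an $r$-shallow minor of a graph with stack-number at most $3$. Moreover, the class of such graphs $S$ has bounded twin-width.
\end{thm}

\begin{proof}
Let $d:=\lceil 2c_t\rceil$. Every induced subgraph of $S$ is a string graph, so the arcs can be ordered so that each meets at most $d$ earlier arcs. Charge each crossing to the later arc. Then the arcs form a $dm$-gap planar embedded matching $G$. In the graph $G^+$ from Lemma~\ref{Key}, each arc becomes a path on at most $6dm+4$ vertices, and contracting these paths gives $S$. So $r:=3dm+2$ suffices.

Now properly colour $S$ with $d+1$ colours, give each path the colour of its arc, and choose one vertex from each path. The paths are the monochromatic components of $G^+$, and they have bounded length. So adjacency in $S$ is a first-order condition on the chosen vertices, and Theorems~\ref{TwwStack} and~\ref{TwwFO} apply.
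\end{proof}

Our proof needs the bound $m$. Can it be dropped?

\section{\large Gap-Planar Graphs of Small Radius}

This section proves the following upper bounds.

\begin{thm}\label{LocalUpper}
Let $G$ be a $k$-gap planar graph with $n\geq2$ vertices and radius $r$, and let $L:=1+\log n$. Then
\[
\tw(G)\leq (8000\,kL^2)^{2^r}.
\]
Moreover, if $r=1$ then $\tw(G)\leq 800\,k^{3/2}L$.
\end{thm}

Throughout Sections~\ref{SecOne} and~\ref{SecMany}, fix a $k$-gap planar embedding of $G$. All distances are measured in $G^\times$ unless stated otherwise. By Lemma~\ref{Planarise}, it suffices to bound the radius of $G^\times$. An edge of $G$ may be a very long path in $G^\times$, so we cannot simply follow a short path of $G$. Instead, we sort the edges into $O(\log n)$ levels. We follow an edge until it meets one of a lower level, and then switch to that edge.

\subsection{\normalsize Radius 1}\label{SecOne}

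\begin{lem}\label{RadiusOne}
If $\rho$ is a dominant vertex of $G$, then every vertex of $G^\times$ is at distance at most $130k^{3/2}L$ from $\rho$.
\end{lem}

\begin{proof}
Let $V_1:=V(G)\setminus\{\rho\}$. Given a non-empty set $V_j$, let $G_j$ be the embedded subgraph induced by $V_j\cup\{\rho\}$. The \defn{load} of $v\in V_j$ is the sum, over the edges of $G_j$ incident to $v$, of their numbers of crossings in $G_j$. The graph $G_j$ has at most $16\sqrt{k}\,|V_j|$ edges, and thus at most $16k^{3/2}|V_j|$ crossings. Each crossing contributes at most $4$ to the total load. So at least half of the vertices in $V_j$ have load at most $128k^{3/2}$. Give these vertices \defn{level} $j$, and let $V_{j+1}$ be the rest of $V_j$. There are at most $L$ levels.

The level of an edge is the least level of an end other than $\rho$. So the edges of $G_j$ are exactly those with level at least $j$.

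Let $x$ be a vertex of $G^\times$ on an edge $e$ of level $j$, and let $v$ be an end of $e$ with level $j$. If $e=v\rho$, then walk along $e$ from $x$ to $\rho$. Otherwise walk along $e$ from $x$ to $v$, and then along $v\rho$. Stop on first reaching $\rho$ or a vertex on an edge of level less than $j$. Each internal vertex of this walk, other than $v$, is a crossing of $G_j$ that is counted in the load of $v$. So the walk has length at most $128k^{3/2}+2$. By induction on $j$, we have $\dist(x,\rho)\leq130k^{3/2}j$.
\end{proof}

\subsection{\normalsize Bounded Radius}\label{SecMany}

For larger radius, we move towards the centre of $G$ one breadth-first layer at a time. The first lemma starts this process.

\begin{lem}\label{Base}
Every vertex of $G^\times$ is at distance at most $10kL$ from $V(G)$.
\end{lem}

\begin{proof}
Let $E_1:=E(G)$. There are at most $k|E_j|$ crossings among the edges of $E_j$. So at least half of these edges have at most $4k$ crossings with edges of $E_j$. Give them level $j$, and let $E_{j+1}$ be the rest of $E_j$. There are at most $1+\log|E(G)|\leq2L$ levels. From a dummy vertex on an edge of level $j$, walk along that edge. Within $4k+1\leq5k$ steps we reach a vertex of $G$ or an edge of lower level. The result follows by induction on $j$.
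\end{proof}

We now prove the main technical lemma of this section. Its first claim uses the sampling method of Clarkson and Shor \cite{CS}.

\begin{lem}\label{Step}
Let $A$ and $B$ be disjoint subsets of $V(G)$ such that every vertex in $A$ has a neighbour in $B$ in the graph $G$. Suppose that $D\geq k$, and that every vertex of $G^\times$ is at distance at most $D$ from $A\cup B$. Then every vertex of $G^\times$ is at distance at most $800D^2L$ from $B$.
\end{lem}

\begin{proof}
A breadth-first search from $A\cup B$ partitions $V(G^\times)$ into \defn{cells} $C_u$, for $u\in A\cup B$, such that each vertex of $C_u$ is joined to $u$ by a path in $C_u$ of length at most $D$. For each $u\in A$, choose an edge of $G$ from $u$ to $B$, and call it the \defn{wire} of $u$. Let $W_u$ be the corresponding path in $G^\times$, with its end in $B$ deleted. So $W_u$ consists of $u$ and dummy vertices, and each vertex of $G^\times$ lies on at most two of these paths. For distinct $u,v\in A$, write $u\to v$ if $W_u$ meets $C_v$.

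\textbf{Claim 1:} For every $U\subseteq A$, at most $128D|U|$ ordered pairs $u,v\in U$ satisfy $u\to v$.

At most $2k|U|$ ordered pairs have crossing wires. Let $N$ be the number of other pairs with $u\to v$. For each of these $N$ pairs, choose a path $Q_{uv}$ in $C_v$ of length at most $D$ from $v$ to $W_u$, meeting $W_u$ only in its last vertex. It has at least one edge since $v\notin W_u$.

Let $s:=2k+2(D+1)$ and $p:=1/(s+1)$. Select each vertex of $U$ independently with probability $p$. Call a selected vertex $u$ \defn{good} if no crossing charged to its wire lies on the wire of another selected vertex. The paths $W_u$ of good vertices are pairwise disjoint. Say that one of the $N$ pairs $(u,v)$ \defn{survives} if $u$ and $v$ are good, and $Q_{uv}$ avoids $W_w$ for every selected $w\notin\{u,v\}$. This happens provided that $u$ and $v$ are selected and at most $s$ specified other vertices are not. So each pair survives with probability at least $p^2(1-p)^s\geq p^2/3$.

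For each good $v$, let $Z_v$ be the union of $W_v$ and the paths $Q_{uv}$ of surviving pairs $(u,v)$, each without its last vertex. Then $Z_v$ is connected. The added paths lie in $C_v$ and avoid $W_w$ for every good $w\neq v$. So the sets $Z_v$ are pairwise disjoint. If $(u,v)$ survives, then the last edge of $Q_{uv}$ joins $Z_v$ to $Z_u$. The surviving pairs therefore define a minor of the planar graph $G^\times$. Hence their number is at most six times the number of selected vertices.

Taking expectations gives $Np^2/3\leq6p|U|$. So $N\leq18(s+1)|U|\leq126D|U|$. Since $2k\leq2D$, Claim 1 follows.

Let $U_1:=A$. By Claim 1, at least half of the vertices $u\in U_j$ have $u\to v$ for at most $256D$ vertices $v\in U_j$. Give these vertices level $j$, and let $U_{j+1}$ be the rest of $U_j$. There are at most $L$ levels.

\textbf{Claim 2:} If $u\in A$ has level $j$, then $\dist(u,B)\leq772D^2j$.

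Follow the wire of $u$ from $u$. Let $y$ be the first vertex that lies in a cell $C_v$ with $v\notin U_j$. It exists since the wire ends in $B$. The part of the wire before $y$ meets at most $256D+1\leq257D$ cells. Any two vertices in one cell are at distance at most $2D$. So we can go from $u$ to $y$ visiting each of these cells at most once, which gives $\dist(u,y)\leq257D(2D+1)\leq771D^2$. Thus $\dist(u,v)\leq772D^2$. Either $v\in B$ or $v$ has level less than $j$, so Claim 2 follows by induction.

Hence every vertex of $G^\times$ is at distance at most $D+772D^2L\leq800D^2L$ from $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LocalUpper}]
The case $r=1$ follows from Lemmas~\ref{Planarise} and~\ref{RadiusOne}. In general, let $\rho$ be a centre of $G$, and let $B_i$ be the ball of radius $i$ around $\rho$ in $G$. Define $D_r:=10kL$ and $D_{i-1}:=800D_i^2L$. Then every vertex of $G^\times$ is at distance at most $D_i$ from $B_i$. For $i=r$ this is Lemma~\ref{Base}. To pass from $i$ to $i-1$, apply Lemma~\ref{Step} with $A=B_i\setminus B_{i-1}$ and $B=B_{i-1}$. Since $800LD_{i-1}=(800LD_i)^2$, Lemma~\ref{Planarise} gives
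\[
\tw(G)\leq6D_0+3\leq800LD_0=(8000kL^2)^{2^r}.\qedhere
\]
\end{proof}

What is the correct exponent of $\log n$ in Theorem~\ref{LocalUpper}, as a function of $r$?

\subsection{\normalsize Crossing Number}\label{SecCrossing}

Every subgraph $H$ of a $k$-gap planar graph can be drawn with at most $k|E(H)|$ crossings. For the converse, one would have to find a single drawing that works for all subgraphs at once. Theorem~\ref{LocalUpper} shows that this can be impossible.

\begin{cor}
For every $s\geq2$ there is a graph $G$ with at most $s^6$ vertices, such that every subgraph $H$ of $G$ can be drawn with at most $|E(H)|$ crossings, but $G$ is $k$-gap planar only if $k=\Omega((s/\log s)^{2/3})$.
\end{cor}

\begin{proof}
Replace each edge of $K_s$ by a path with $s^4$ internal vertices, and add a dominant vertex $\rho$ to obtain $G$. Then $G$ has radius $1$ and treewidth at least $s-1$. So the bound on $k$ follows from Theorem~\ref{LocalUpper}.

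Place the vertices of $G-\rho$ on a circle, with the internal vertices of each path appearing consecutively in their order along the path. Draw the edges of $G-\rho$ as chords, and draw the edges at $\rho$ outside the circle without crossings. Only the first and last edges of the paths can be crossed. There are fewer than $s^2$ of these, so there are fewer than $s^4$ crossings.

If $H$ contains one of the paths entirely, then $|E(H)|>s^4$ and this drawing suffices. Otherwise $H-\rho$ is a forest, so $H$ is planar.
\end{proof}

\section{\large Lower Bounds}

We now show that the first bound of Section~\ref{SecOne} is tight, and that Theorem~\ref{Structure} needs the subdivision.

\subsection{\normalsize Local Treewidth}

The next result answers the question of Hickingbotham and Wood \cite{HW} negatively. It holds for the smaller class of min-$1$-planar graphs, which therefore also have no product structure. Together with Theorem~\ref{LocalUpper}, it shows that for fixed $k$, the maximum treewidth of an $n$-vertex $k$-gap planar graph of radius $1$ is $\Theta(\log n)$.

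\begin{thm}\label{LocalLower}
For every $h\geq2$ there is a min-$1$-planar graph with at most $h2^h$ vertices, radius $1$, and treewidth at least $h$.
\end{thm}

\begin{proof}
We draw $h$ horizontal rows from top to bottom. Each vertex sends a ray downwards, and the rays are pairwise disjoint. Suppose that rows $1,\dots,t-1$ have been drawn. Row $t$ lies on the line $y=-t$. It has a vertex at $(i,-t)$ for each $i\in[1,h]$, and a vertex immediately to the right of each existing ray. Join the vertices of the row by a path from left to right. If $t\geq2$, join $(i,-t)$ to $(i,-t+1)$ by a vertical edge for each $i\in[1,h]$.

Start a new ray at each vertex of row $t$. The ray from $(i,-t)$ first moves slightly to the right, so that it runs between the line $x=i$ and all other rays to the right of that line. The other new rays go straight down. After row $h$, join all the rays to a new vertex $\rho$ without further crossings.

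The vertex $\rho$ is dominant. Every crossing is between a ray and a horizontal edge. Each horizontal edge is crossed at most once, because its row has a vertex between any two earlier rays. So the drawing is min-$1$-planar. It contains a subdivision of the $h\times h$ grid, so it has treewidth at least $h$. Finally, if $R_t$ is the number of rays after row $t$ is drawn, then $R_0=0$ and $R_t=2R_{t-1}+h$. So there are $R_h+1=(2^h-1)h+1$ vertices.
\end{proof}

\subsection{\normalsize Stack-Number}

\begin{thm}\label{StackLower}
Let $k_0:=50\,000$. For infinitely many $n$, there is an $n$-vertex $k_0$-gap planar graph with maximum degree at most $42$ and stack-number $\Omega((\log n)^{1/3})$.
\end{thm}

We have not tried to optimise the constants. For $h\geq1$, let $G_h$ be the graph whose vertices are the triples $(\ell,i,j)$ with $\ell\in[0,h]$ and $i,j\in[0,h2^{h-\ell}]$. We call $\ell$ the \defn{level} of the vertex. Distinct vertices $(\ell,i,j)$ and $(\ell',i',j')$ are adjacent if
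\[
|\ell-\ell'|\leq1,\qquad |2^\ell i-2^{\ell'}i'|<2^\ell+2^{\ell'},\qquad\text{and}\qquad |2^\ell j-2^{\ell'}j'|<2^\ell+2^{\ell'}.
\]
So $G_h$ is a sequence of grids, each twice as coarse as the previous one. This is the usual discrete model of a box in hyperbolic $3$-space. A vertex of level $\ell$ has at most $25$, $8$ and $9$ neighbours of level $\ell-1$, $\ell$ and $\ell+1$ respectively. So $G_h$ has maximum degree at most $42$. It has $2^{O(h)}$ vertices. Thus Theorem~\ref{StackLower} follows from Lemmas~\ref{Drawing} and~\ref{Overlap} below.

Hickingbotham and Wood \cite{HW} also superimpose grids of different scales, and charge each crossing to the finer edge. Their grids run along common lines, and they subdivide edges to absorb the resulting crossings. That would destroy the triangles that we need. So we give each level its own lines.

\begin{lem}\label{Drawing}
$G_h$ is $k_0$-gap planar.
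\end{lem}

\begin{proof}
Place $v=(\ell,i,j)$ at the point $q(v):=(2^\ell(2i+1),2^\ell(2j+1))$. Both coordinates are odd multiples of $2^\ell$, so distinct vertices receive distinct points. Define the level of an edge to be the lesser of the levels of its ends. Let $uv$ be an edge of level $\ell$, where $u$ has level $\ell$. The definition of adjacency implies that $q(u)$ and $q(v)$ differ by at most $5\cdot2^\ell$ in each coordinate. Route $uv$ horizontally from $q(u)$ and then vertically to $q(v)$. The route lies within $\ell_\infty$-distance $5\cdot2^\ell$ of each end.

Fix such an edge $e=uv$. We count the edges $f$ of level at least $\ell$ whose routes meet the route of $e$. A common point lies on a horizontal or vertical line through $q(w)$ for some end $w$ of $f$. Let $\lambda\geq\ell$ be the level of $w$. The constant coordinate of this line is a multiple of $2^\ell$, and is within $5\cdot2^\ell$ of the corresponding coordinate of $q(u)$. So there are at most $22$ possible lines. This coordinate is an odd multiple of $2^\lambda$, so the line determines $\lambda$. The other coordinate of $q(w)$ is an odd multiple of $2^\lambda$ within $10\cdot2^\lambda$ of the corresponding coordinate of $q(u)$. So each line gives at most $11$ choices for $w$. Hence there are at most $22\cdot11\cdot42=10\,164$ choices for $f$.

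Perturb the vertices and the bends slightly into general position. Disjoint routes stay disjoint. Each edge consists of two segments, so any two edges cross at most four times. Charge each crossing to the edge of lower level, breaking ties arbitrarily. Each edge is charged at most $4\cdot10\,164<k_0$ times.
\end{proof}

For the lower bound we follow the method of Eppstein et al.~\cite{EHMNSW}, who proved that $P_n\boxtimes P_n\boxtimes P_n$ has unbounded stack-number by finding a point covered by many triangles. The next lemma is essentially theirs; we include the short proof. Given a vertex order, place the vertices on a circle in that order. Then two edges with four distinct ends interlace if and only if their chords meet.

\begin{lem}\label{Triangles}
Place the vertices of a graph on a circle in the order of an $s$-stack layout. Then at most $s^3+s+1$ pairwise disjoint cliques, each of size at most $3$, have convex hulls with a common point.
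\end{lem}

\begin{proof}
At most one of the cliques has size $1$. Those of size $2$ pairwise interlace, so there are at most $s$ of them. For a clique with vertices $a<b<c$, record the stacks of $ab$, $bc$ and $ac$. Suppose that $a<b<c$ and $a'<b'<c'$ have the same record, where $a<a'$. Since $ac$ and $a'c'$ do not interlace and the two triangles meet, we have $a<a'<c'<c$. Since the triangles meet, we also have $a'<b<c'$. If $b<b'$, then $ab$ and $a'b'$ interlace. If $b'<b$, then $bc$ and $b'c'$ interlace. So the records are distinct, and there are at most $s^3$ cliques of size $3$.
\end{proof}

We use the $3$-dimensional Hex Lemma of Gale \cite{Gale}: for every path $P$ and every $3$-colouring of the vertices of $P\boxtimes P\boxtimes P$, some monochromatic path joins two opposite faces of this grid.

\begin{lem}\label{Overlap}
$\sn(G_h)>(h/9)^{1/3}$.
\end{lem}

\begin{proof}
Consider an $s$-stack layout of $G_h$, and let $\pi(v)$ be the position of $v$ on the circle. Let $X$ be the solid cube of points $(x,y,z)\in\mathbb R^3$ with $0\leq x,y,z\leq h$. Let $\Lambda(t):=\max\{0,1-|t|\}$. For $v=(\ell,i,j)$, define $w_v:X\to\mathbb R$ by
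\[
w_v(x,y,z):=\Lambda(2^{h-\ell}x-i)\,\Lambda(2^{h-\ell}y-j)\,\Lambda(z-\ell).
\]
These functions are continuous and non-negative, and they sum to $1$ at each point of $X$. For $p\in X$, let $K(p):=\{v:w_v(p)>0\}$. By the definition of adjacency, $K(p)$ is a clique of $G_h$. Moreover, if $p$ and $p'$ differ by at least $2$ in some coordinate, then $K(p)$ and $K(p')$ are disjoint.

Define a continuous map $F:X\to\mathbb R^2$ by $F(p):=\sum_vw_v(p)\pi(v)$. By Carath\'eodory's Theorem, $K(p)$ contains a clique $T(p)$ of size at most $3$ with $F(p)\in\conv\pi(T(p))$. There are only finitely many such convex hulls, and they are compact. So there is an $\varepsilon>0$ such that, whenever a set of diameter at most $\varepsilon$ meets several of them, those hulls have a common point.

Tile the plane by regular hexagons of diameter at most $\varepsilon$, and properly $3$-colour the tiling. Distinct hexagons of the same colour are at distance at least some $\eta>0$. Take a grid $P\boxtimes P\boxtimes P$ of evenly spaced points in $X$, with its faces on the faces of $X$. Choose it fine enough that adjacent points differ by at most $1$ in each coordinate, and their images under $F$ are at distance less than $\eta$. For each grid point $p$, choose a hexagon containing $F(p)$, and give $p$ its colour.

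By the Hex Lemma, some monochromatic path joins two opposite faces. Consecutive points of this path have the same hexagon, so the whole path is mapped into one hexagon. Along the path, one coordinate goes from $0$ to $h$. For each $a\in[0,\lfloor h/3\rfloor]$, let $p_a$ be the first point at which this coordinate is at least $3a$. At $p_a$ it is less than $3a+1$. So the cliques $T(p_a)$ are pairwise disjoint, and by the choice of $\varepsilon$ their convex hulls have a common point. There are more than $h/3$ of them. By Lemma~\ref{Triangles}, $h/3<s^3+s+1\leq3s^3$.
\end{proof}

The same graphs show that the shallow minor in Section~\ref{SecString} is also needed.

\begin{cor}
For some integer $t$, the string graphs that do not contain $K_{t,t}$ have unbounded stack-number.
\end{cor}

\begin{proof}
Take the drawing of $G_h$ from Lemma~\ref{Drawing}, and split each edge into two closed halves at a point that is not a crossing. Represent each vertex by the union of the halves incident to it. These sets are connected unions of arcs, so their intersection graph $S$ is a string graph. It contains $G_h$. Every other edge of $S$ comes from a crossing; orient it away from the vertex whose half-edge is charged. Orient the edges of $G_h$ arbitrarily. Each vertex has out-degree at most $d:=42(k_0+1)$. So $S$ does not contain $K_{t,t}$ for $t>2d$.
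\end{proof}

What is the least $k$ for which $k$-gap planar graphs have unbounded stack-number? In particular, do $1$-gap planar graphs have bounded stack-number?

\subsection{\normalsize Fan-Bundle Planar Graphs}\label{SecFan}

In a \defn{$1$-fan-bundle planar} drawing \cite{Angelini}, edges with a common end may share an initial arc, called a \defn{bundle}. Each bundle crosses at most one other bundle, and the unbundled parts of the edges are not crossed. Hickingbotham and Wood \cite{HW} asked whether, for some $k$, all such graphs are $k$-planar, or at least $k$-gap planar. Both answers are negative.

\begin{prop}
For every $k$, there is a $1$-fan-bundle planar graph that is not $k$-gap planar.
\end{prop}

\begin{proof}
Let $N>20k$. Obtain $G$ from $K_5$ by replacing each edge by $N$ paths of length $2$. Draw $K_5$ with one crossing. For each edge $ab$ of $K_5$, bundle the $N$ corresponding edges of $G$ at $a$ along most of $ab$, past the crossing if there is one. Place the $N$ middle vertices near $b$. This drawing is $1$-fan-bundle planar.

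Now consider any embedding of $G$. For each edge of $K_5$, choose one of its $N$ paths independently and uniformly at random. Since $K_5$ is not planar, two of the chosen paths cross. A crossing between paths for distinct edges of $K_5$ has both of its paths chosen with probability $1/N^2$. So the embedding has at least $N^2>k\cdot20N=k|E(G)|$ crossings, and is not $k$-gap planar.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi. Crossing-free subgraphs. In \emph{Theory and Practice of Combinatorics}, pp.~9--12. North-Holland, 1982.

\bibitem{Angelini} P.~Angelini, M.~A.~Bekos, M.~Kaufmann, P.~Kindermann, and T.~Schneck. 1-fan-bundle-planar drawings of graphs. \emph{Theoret. Comput. Sci.}, 723:23--50, 2018.

\bibitem{Bae} S.~W.~Bae, J.-F.~Baffier, J.~Chun, P.~Eades, K.~Eickmeyer, L.~Grilli, S.-H.~Hong, M.~Korman, F.~Montecchiani, I.~Rutter, and C.~D.~T\'oth. Gap-planar graphs. \emph{Theoret. Comput. Sci.}, 745:36--52, 2018.

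\bibitem{BBKR} M.~A.~Bekos, T.~Bruckdorfer, M.~Kaufmann, and C.~N.~Raftopoulou. The book thickness of 1-planar graphs is constant. \emph{Algorithmica}, 79, 2017.

\bibitem{Binucci} C.~Binucci, A.~B\"ungener, G.~Di~Battista, W.~Didimo, V.~Dujmovi\'c, S.-H.~Hong, M.~Kaufmann, G.~Liotta, P.~Morin, and A.~Tappini. Min-$k$-planar drawings of graphs. \emph{J. Graph Algorithms Appl.}, 28, 2024.

\bibitem{TwwVIII} \'E.~Bonnet, D.~Chakraborty, E.~J.~Kim, N.~K\"ohler, R.~Lopes, and S.~Thomass\'e. Twin-width VIII: delineation and win-wins. In \emph{Proc. IPEC}, 2022.

\bibitem{TwwII} \'E.~Bonnet, C.~Geniet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width II: small classes. In \emph{Proc. SODA}, pp.~1977--1996, 2021.

\bibitem{TwwI} \'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width I: tractable FO model checking. \emph{J. ACM}, 69(1), 2022.

\bibitem{Brandenburg} F.~J.~Brandenburg. Embedding 1-planar graphs in ten pages. arXiv:2312.15786.

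\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem{DHSW} M.~Distel, R.~Hickingbotham, M.~T.~Seweryn, and D.~R.~Wood. Powers of planar graphs, product structure, and blocking partitions. \emph{Innov. Graph Theory}, 1:39--86, 2024.

\bibitem{DEHMW} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R.~Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica}, 42, 2022.

\bibitem{DF} V.~Dujmovi\'c and F.~Frati. Stack and queue layouts via layered separators. \emph{J. Graph Algorithms Appl.}, 22(1), 2018. arXiv:1608.06458.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):22, 2020.

\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R.~Wood. Graph product structure for non-minor-closed classes. \emph{J. Combin. Theory Ser. B}, 162, 2023.

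\bibitem{EG} D.~Eppstein and S.~Gupta. Crossing patterns in nonplanar road networks. In \emph{Proc. SIGSPATIAL}, 2017.

\bibitem{EHMNSW} D.~Eppstein, R.~Hickingbotham, L.~Merker, S.~Norin, M.~T.~Seweryn, and D.~R.~Wood. Three-dimensional graph products with unbounded stack-number. \emph{Discrete Comput. Geom.}, 71, 2024. arXiv:2202.05327.

\bibitem{FP} J.~Fox and J.~Pach. A separator theorem for string graphs and its applications. \emph{Combin. Probab. Comput.}, 19(3):371--390, 2010.

\bibitem{Gale} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, 86(10):818--827, 1979.

\bibitem{HW} R.~Hickingbotham and D.~R.~Wood. Shallow minors, graph products and beyond planar graphs. \emph{SIAM J. Discrete Math.}, 38(1), 2024. arXiv:2111.12412.

\bibitem{OOW} P.~Ossona de Mendez, S.~Oum, and D.~R.~Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica}, 39(2):377--410, 2019.

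\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. III. Planar tree-width. \emph{J. Combin. Theory Ser. B}, 36(1):49--64, 1984.

\bibitem{Wood} D.~R.~Wood. Expansion of gap-planar graphs. Preprint, 2025.

\bibitem{Yannakakis} M.~Yannakakis. Embedding planar graphs in four pages. \emph{J. Comput. System Sci.}, 38(1):36--67, 1989.

\end{thebibliography}
}

\end{document}
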